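\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hei}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Finite time blow-up and a Liouville type theorem for the Euler-Arnold equation on the contactomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic equation of the Ebin-Preston metric on the contactomorphism group extends the Camassa-Holm equation to dimension $2n+1$. For $n\ge1$, breakdown of smooth solutions was known only for solutions of infinite energy. We prove that smooth solutions blow up in finite time on a class of closed contact manifolds with symmetry, which contains every round sphere $S^{2n+1}$ and the flat torus $\T^3$. On these manifolds there are geodesics of arbitrarily small length that leave the group. On the Heisenberg group we prove blow-up, with an explicit bound on the lifespan, for every nonzero compactly supported momentum that is axisymmetric, odd and incoming. We also show that this group carries no nonzero stationary weak solution in $H^1$.
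\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $2n+1$ with a contact form $\theta$ and a Riemannian metric $g$. Our subject is the contact Euler-Arnold equation
$$
(CE)\quad\left\{\begin{aligned}
&\partial_t m+X_f m+(n+2)(Ef)\,m=0,\\
&m=(1-\Delta)f,\\
&m(\cdot,0)=m_0 .
\end{aligned}\right.
$$
Here the scalar $f$ is the stream function, $m$ is the momentum, $E$ is the Reeb field, and $X_f$ is the contact vector field with $\theta(X_f)=f$. We assume that the volume form $d\mu$ of $g$ is a constant multiple of $\theta\wedge(d\theta)^n$. This holds for every metric associated to $\theta$.

Ebin and Preston \cite{EP} derived (CE) as the geodesic equation of a right-invariant metric on the group of contactomorphisms. For closed $M$ they proved local well-posedness, and showed that a solution continues as long as $\int\|Ef\|_{L^\infty}dt$ is finite. They deduced global existence on the subgroup of quantomorphisms, where $Ef=0$. This leaves the question whether all smooth solutions are global, that is, whether the metric is geodesically complete.

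For $n=0$, (CE) is the Camassa-Holm equation \cite{CH}, whose breakdown is governed by the sign of the momentum \cite{CE,McK}. For $n=1$, Preston and Sarria \cite{PS} found solutions on $\R^3$ of the form $f=z\,\gamma(t,y)$ that blow up. These grow linearly in $z$ and have infinite energy. To our knowledge, no smooth solution of finite energy has been shown to break down for any $n\ge1$. The other higher dimensional extension of the Camassa-Holm equation, the Euler-Poincar\'e system on the full diffeomorphism group, is better understood. We refer to \cite{CL,LYZ,BPV1,BPV2} for its blow-up theory. Those results give no solutions of (CE).

Our starting point is the Liouville type theorem of Chae and Liu \cite{CL} for the Euler-Poincar\'e system. They test the stress tensor against the generator of dilations, and observe that the result controls the energy. We apply this idea to time dependent solutions of (CE), with a contact dilation. It makes a weighted integral of the momentum decrease at a definite rate, while transport of the momentum keeps the same integral nonnegative. This type of contradiction is familiar from Glassey's work \cite{Gl}, and a preserved sign of the momentum is also used in \cite{CE,McK,LYZ,BPV1}.

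A closed manifold has no dilation, and two further observations are needed. First, a symmetry group confines the growth of $m$ to the zero set of its moment map, so a dilation is needed only near that set. Second, such a dilation can be built from the travel time along Reeb orbits. It jumps across a hypersurface, but the jump produces a boundary term of Pohozaev type \cite{Po} with the favorable sign.

The paper is arranged as follows. Section 2 contains the local theory, the virial identity and the consequences of symmetry.

In Section 3 we prove the main result, Theorem \ref{closed}. It gives finite time blow-up, and hence geodesic incompleteness, on closed manifolds of every odd dimension $2n+1\ge3$, including the standard spheres and the flat three-torus. The proof requires symmetry. We do not decide whether blow-up occurs for every metric on every closed contact manifold.

Sections 4 and 5 treat blow-up and the Liouville type theorem on the Heisenberg group. The local theory is proved in the Appendix.

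\section{Preliminaries and local existence}

From now on $n\ge1$, and $M$ is either closed or the Heisenberg group $\Hei^n=\R^n_x\times\R^n_y\times\R_z$, with
$$
\theta=dz+\tfrac12(x\cdot dy-y\cdot dx),\qquad g=|dx|^2+|dy|^2+\theta^2,\qquad E=\partial_z .
$$
We write $\ip{\cdot}{\cdot}$ for $g$ and $\nabla$ for its gradient and its Levi-Civita connection.

The Reeb field is defined by $\theta(E)=1$ and $i_Ed\theta=0$. The contact field of a function $f$ is
\begin{equation}\label{Xf}
X_f=fE+Y_f,\qquad \theta(Y_f)=0,\qquad i_{Y_f}d\theta=(Ef)\theta-df .
\end{equation}
Cartan's formula gives
\begin{equation}\label{Lie}
L_{X_f}\theta=(Ef)\theta,\qquad \mathrm{div}\,X_f=(n+1)Ef .
\end{equation}
Since $Y_fh=d\theta(Y_f,Y_h)$ is antisymmetric in $f$ and $h$, we also have
\begin{equation}\label{anti}
X_fh-h\,Ef=f\,Eh-X_hf .
\end{equation}

By a {\em smooth solution} on $[0,T)$ we mean a solution $m\in C^\infty(M\times[0,T))$ of (CE) with $f=(1-\Delta)^{-1}m\in H^1(M)$, such that $m$ has compact support in $M\times[0,T']$ for each $T'<T$. We put $f_0=(1-\Delta)^{-1}m_0$.

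The geodesic corresponding to a solution is the flow $\eta_t$ of $X_f$. By (\ref{Lie}) and (CE),
\begin{equation}\label{transport}
\eta_t^*\theta=e^{\Lambda}\theta,\qquad \Lambda=\int_0^t(Ef)\circ\eta_{t'}\,dt',\qquad m\circ\eta_t=e^{-(n+2)\Lambda}m_0 .
\end{equation}
Moreover, (CE) can be written as
\begin{equation}\label{divform}
\partial_tm+\mathrm{div}(mX_f)+m\,Ef=0 .
\end{equation}
Multiplying by $f$ and using $X_ff=f\,Ef$, we see that the energy
$$
\cH=\int_Mmf\,d\mu=\int_M(f^2+|\nabla f|^2)\,d\mu=\|f\|_{H^1}^2
$$
is conserved. The length of the geodesic on $[0,T)$ is $T\cH^{1/2}$.

\begin{thm}\label{local}
For each $m_0\in C_0^\infty(M)$ there is a unique smooth solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then
\begin{equation}\label{blow}
\limsup_{t\to T_*}\|m\|_{L^\infty}=\infty,\qquad
\liminf_{t\to T_*}\,\inf_Me^{\Lambda}=0,\qquad
\int_0^{T_*}\|(Ef)_-\|_{L^\infty}dt=\infty .
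\end{equation}
\end{thm}

For closed $M$ this is essentially contained in \cite{EP}. The Appendix gives a proof covering both cases. The Jacobian of $\eta_t$ is $e^{(n+1)\Lambda}$, so (\ref{blow}) implies that the geodesic cannot be continued even as a curve of $C^1$ diffeomorphisms.

We next derive the counterpart of the stress tensor formulation in \cite{CL}. For a smooth function $h$ put
\begin{equation}\label{q}
q_h(f)=\frac{n+3}{2}(Eh)(f^2+|\nabla f|^2)-\ip{\nabla_{\nabla f}X_h}{\nabla f}+f\ip{\nabla f}{\nabla(Eh)} .
\end{equation}

\begin{lem}\label{virial}
Let $D\subset M$ be open. Let $h$ be smooth on $\overline D$ with compact support, and assume that near this support $\overline D$ is a manifold with smooth boundary $\partial D$ and outer normal $\nu$. If a smooth solution satisfies $f=m=0$ on $\partial D$, then
\begin{equation}\label{vir}
\frac{d}{dt}\int_Dmh\,d\mu=\int_Dq_h(f)\,d\mu+\frac12\int_{\partial D}\ip{X_h}{\nu}|\nabla f|^2\,dS .
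\end{equation}
The case $D=M$, without boundary term, is included.
\end{lem}

\noindent{\it Proof } Write $X=X_h$ and $a=Eh$. By (\ref{divform}), the boundary condition $m=0$, and (\ref{anti}),
$$
\frac d{dt}\int_Dmh\,d\mu=\int_Dm\,(X_fh-h\,Ef)\,d\mu=\int_D(f-\Delta f)(af-Xf)\,d\mu .
$$
Since $\mathrm{div}\,X=(n+1)a$ and $f=0$ on $\partial D$,
$$
\int_Df(af-Xf)\,d\mu=\frac{n+3}2\int_Daf^2\,d\mu .
$$
On $\partial D$ we have $\nabla f=(\partial_\nu f)\nu$. Green's formula therefore gives
\begin{align*}
-\int_D\Delta f\,(af-Xf)\,d\mu
&=\int_D\Big(a|\nabla f|^2+f\ip{\nabla f}{\nabla a}-\ip{\nabla_{\nabla f}X}{\nabla f}\Big)d\mu\\
&\quad-\frac12\int_DX|\nabla f|^2\,d\mu+\int_{\partial D}\ip X\nu|\nabla f|^2\,dS .
\end{align*}
Finally,
$$
-\frac12\int_DX|\nabla f|^2\,d\mu=\frac{n+1}2\int_Da|\nabla f|^2\,d\mu-\frac12\int_{\partial D}\ip X\nu|\nabla f|^2\,dS .
$$
Adding these identities gives (\ref{vir}). $\square$

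\bigskip

Now let a compact Lie group $K$ act on $M$, preserving $\theta$ and $g$. We identify an element $A$ of its Lie algebra with the vector field it generates, and set
$$
\Psi_A=\theta(A),\qquad \rho=\Big(\sum_j\Psi_{A_j}^2\Big)^{1/2},\qquad Z=\{\rho=0\},
$$
where $\{A_j\}$ is an orthonormal basis for an Ad-invariant inner product. The function $\rho$ is $K$-invariant, and $Z$ is the zero set of the moment map. If a function $h$ is $K$-invariant, then $[X_h,A]=0$, and (\ref{Lie}) gives
\begin{equation}\label{moment}
X_h\Psi_A=(Eh)\Psi_A .
\end{equation}
Taking $h=1$, we see that $\Psi_A$, $\rho$ and $Z$ are invariant under the Reeb flow.

\begin{defin}\label{refl}
A {\em reflection} is a pair $(\iota,s)$ with the following properties. The map $\iota$ is an isometric involution of $M$ which normalizes the action of $K$ and satisfies $\iota^*\theta=-\theta$. The function $s$ is smooth and $K$-invariant, $s\circ\iota=-s$, and $\iota p\in Kp$ whenever $s(p)=0$. We then write
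$$
\Sigma=\{s=0\},\qquad D=\{s>0\},
$$
and call a function $w$ {\em symmetric} if it is $K$-invariant and $w\circ\iota=-w$.
\end{defin}

A symmetric function vanishes at each $p$ with $\iota p\in Kp$. Applied to $s$, this shows that $\Sigma=\{p:\iota p\in Kp\}$. Thus all symmetric functions vanish on $\Sigma$.

\begin{lem}\label{sym}
(i) If $m_0$ is $K$-invariant, so are $m$ and $f$, and
\begin{equation}\label{B}
\|\rho^{n+2}m(t)\|_{L^\infty}=B:=\|\rho^{n+2}m_0\|_{L^\infty} .
\end{equation}
(ii) If $m_0$ is symmetric and $m_0\le0$ in $D$, then $m$ and $f$ are symmetric and $m\le0$ in $D$ for all $t<T_*$.
\end{lem}

\noindent{\it Proof } The $K$-invariance follows from uniqueness. By (\ref{moment}) we have $\rho\circ\eta_t=e^\Lambda\rho$. Together with (\ref{transport}), this shows that $\rho^{n+2}m$ is constant along trajectories, which proves (i).

For $\tilde f=-f\circ\iota$ we have $X_{\tilde f}=\iota^*X_f$ and $E\tilde f=(Ef)\circ\iota$. Hence $\tilde f$ also solves (CE), and uniqueness gives $\tilde f=f$. It follows that $\eta_t$ commutes with $K$ and with $\iota$, so it maps $\Sigma$ onto itself. A trajectory starting outside $\Sigma$ therefore never meets $\Sigma$, and $\eta_t(D)=D$. The sign of $m$ now follows from (\ref{transport}). $\square$

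\bigskip

The quantity $\rho^{n+2}m$ plays the role of $\omega/r$ in axisymmetric Euler flow without swirl \cite{UY}. If $M$ is closed and $Z$ is empty, then (\ref{B}) and Theorem \ref{local} show that every $K$-invariant solution is global. We will look for singularities on $Z$.

\section{Finite time blow up on closed manifolds}

\begin{defin}\label{adm}
A closed manifold $(M,\theta,g)$ is {\em admissible} if it has a group $K$ and a reflection $(\iota,s)$ as above, such that
\begin{itemize}
\item[(a)] $Z$ is nonempty and every $K$-orbit in $Z$ has dimension $n$;
\item[(b)] every Reeb orbit in $Z$ meets $\Sigma$, and at each point of $Z\cap\Sigma$ the form $ds$ is a nonzero multiple of $\theta$.
\end{itemize}
\end{defin}

These conditions are unchanged if $\theta$ or $g$ is multiplied by a positive constant. We verify them in three cases.

\medskip
\noindent{\it Spheres.} On $S^{2n+1}=\{w=x+iy\in\mathbb C^{n+1}:|w|=1\}$ take $\theta=x\cdot dy-y\cdot dx$ and the round metric, or any $U(n+1)$-invariant metric. The Reeb flow is $w\mapsto e^{it}w$. Let $K=O(n+1)$, $\iota w=\bar w$ and $s=x\cdot y$. If $x\cdot y=0$, some orthogonal map fixes $x$ and reverses $y$, so $(\iota,s)$ is a reflection. Since $\Psi_A=2x\cdot Ay$ for skew matrices $A$,
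$$
Z=\{e^{it}v:\ t\in\R,\ v\in S^n\subset\R^{n+1}\}.
$$
Its $K$-orbits are the spheres $e^{it}S^n$, and $s(e^{it}v)=\frac12\sin2t$. On $Z\cap\Sigma$ either $x=0$ or $y=0$, so $ds=\pm\theta$ there.

\medskip
\noindent{\it The flat torus.} On $\T^{n+1}\times S^n$, with points $(\phi,\omega)$, take $\theta=\sum_{j=0}^n\omega_jd\phi_j$ and the product metric. For $n=1$ this is the flat $\T^3$ with $\theta=\cos z\,dx+\sin z\,dy$. Let $K=\T^n$ translate $\phi_1,\dots,\phi_n$, and put $\iota(\phi,\omega)=(-\phi,\omega)$ and $s=\sin\phi_0$. This is a reflection, because $s=0$ means $\phi_0=-\phi_0$ modulo $2\pi$. The action is free and $Z=\{\omega_0=\pm1\}$. On $Z$ we have $E=\pm\partial_{\phi_0}$ and $\theta=\pm d\phi_0$, which gives (b).

\medskip
\noindent{\it Brieskorn manifolds.} For an integer $\ell\ge2$ let
$$
M=\{(w_0,w)\in S^{2n+3}:\ w_0^\ell+w_1^2+\dots+w_{n+1}^2=0\},
$$
with the contact form $\theta=\ell(x_0dy_0-y_0dx_0)+2(x\cdot dy-y\cdot dx)$ of \cite{LM}. Its Reeb flow is $(e^{it/\ell}w_0,e^{it/2}w)$. Let $K=O(n+1)$ act on $w=x+iy$, let $\iota$ be complex conjugation, and let $s=y_0$. Take any metric invariant under $K$ and $\iota$ that has the required volume form. If $y_0=0$ then $x\cdot y=0$, so $(\iota,s)$ is a reflection.

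On $Z$ we have $w=e^{i\alpha}v$ with $v$ real, and $|w_0|^\ell=|v|^2\ne0$. This gives (a). It also shows that the Reeb orbits in $Z$ cross $\Sigma$, always with $Es\neq0$. The element of $K$ that fixes $v$ and equals $-1$ on $v^\perp$ acts on $\ker\theta$ as a symplectic involution. It equals $-1$ on the tangent space of the orbit, which is Lagrangian, and hence on all of $\ker\theta$. Since $s$ is $K$-invariant, $ds$ vanishes on $\ker\theta$. This gives (b).

\begin{thm}\label{closed}
Let $(M,\theta,g)$ be admissible. There are a bounded function $h\ge0$ on $D$ and a constant $C_0$ with the following properties.

(i) Let $m_0\in C^\infty(M)$ be nonzero and symmetric, with $m_0\le0$ in $D$. If
\begin{equation}\label{cond}
\|f_0\|_{H^1}\ge C_0\Big(\int_Dh|m_0|\,d\mu+\|\rho^{n+2}m_0\|_{L^\infty}\Big),
\end{equation}
then the solution of (CE) blows up in the sense of (\ref{blow}) at a time
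\begin{equation}\label{life}
T_*\le\frac{16}{\|f_0\|_{H^1}^2}\int_Dh|m_0|\,d\mu .
\end{equation}

(ii) Such data exist, and they can be chosen so that the length $T_*\|f_0\|_{H^1}$ is arbitrarily small.

In particular, the contactomorphism groups of the round spheres $S^{2n+1}$ and of the flat torus $\T^3$ are geodesically incomplete.
\end{thm}

\noindent{\it Remark 3.1 } By (\ref{B}), the momentum stays bounded outside every neighborhood of $Z$. We show below that $Z$ is a submanifold of dimension $n+1$.

\bigskip

\noindent{\it Proof of Theorem \ref{closed} } Constants $c,C>0$ do not depend on the solution. We denote the Reeb flow by $R_t$.

\medskip
{\it Step 1. The travel time.}\quad
The sets $U=\{\rho<\delta_0\}$ are invariant under $K$ and $R_t$, and they shrink to $Z$ as $\delta_0\to0$. By (b), the Reeb orbit of each point of $Z$ crosses $\Sigma$ transversally. The same is then true for nearby points, at nearby times. By compactness we can fix $\delta_0$ and $L$ such that $Es\ne0$ on $\Sigma\cap U$, and such that each $p\in U$ has $R_tp\in\Sigma$ for some $|t|\le L$. Since $U$ is invariant, each Reeb orbit in $U$ meets $\Sigma$ in every closed time interval of length $2L$.

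Put
$$
\Sigma_\pm=\{p\in\Sigma\cap U:\ \pm Es(p)>0\}.
$$
These are disjoint smooth hypersurfaces, closed in $U$, and together they form the boundary of $D$ in $U$. Each Reeb orbit in $U$ alternately enters $D$ through $\Sigma_+$ and leaves it through $\Sigma_-$. Hence
$$
\tau(p)=\min\{t\ge0:\ R_{-t}p\in\Sigma_+\},\qquad p\in\overline D\cap U,
$$
is well defined, bounded and $K$-invariant.

The function $\tau$ is smooth up to the boundary. Indeed, the crossing of $\Sigma_+$ depends smoothly on $p$ by the implicit function theorem, and nearby points of $\overline D$ have no earlier crossing because $\Sigma_+$ is closed in $U$. We have
$$
E\tau=1,\qquad \tau=0\ \mbox{ on }\Sigma_+,\qquad \tau>0\ \mbox{ on }\Sigma_- .
$$
On $Z\cap\Sigma_+$ the form $d\tau$ is a multiple of $ds$, hence of $\theta$. Since $E\tau=1$, it equals $\theta$. Both $d\tau$ and $\theta$ are invariant under the Reeb flow, so by (\ref{Xf})
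\begin{equation}\label{dtau}
d\tau=\theta\quad\mbox{and}\quad Y_\tau=0\qquad\mbox{at all points of } Z\cap\overline D .
\end{equation}

\medskip
{\it Step 2. A dilation along $Z$.}\quad
Fix $p\in Z\cap\overline D$ and let $W=T_p(Kp)$. The orbit $Kp$ lies in $Z$, so $\theta$ vanishes on its tangent spaces. By (a), $W$ is therefore a Lagrangian subspace of $(\ker\theta_p,d\theta)$. From $L_A\theta=0$ we get $d\Psi_A=-i_Ad\theta$. Hence
\begin{equation}\label{W}
W=\{\xi\in T_pM:\ \theta(\xi)=0,\ d\Psi_A(\xi)=0\mbox{ for all }A\}.
\end{equation}

For $\xi\in T_pM$ put $P\xi=\theta(\xi)E+\nabla_\xi Y_\tau$. By (\ref{Xf}) and (\ref{moment}) we have the identities
$$
\theta(Y_\tau)=0,\qquad d\Psi_A(Y_\tau)=X_\tau\Psi_A-\tau E\Psi_A=\Psi_A .
$$
We differentiate them at $p$, where $Y_\tau=0$. This gives $\theta(\nabla_\xi Y_\tau)=0$ and $d\Psi_A(\nabla_\xi Y_\tau)=d\Psi_A(\xi)$. Since $d\Psi_A(E)=0$, it follows from (\ref{W}) that $P\xi-\xi\in W$. Consequently
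\begin{equation}\label{P}
\ip{P\xi}{\xi}=|\xi|^2\qquad\mbox{for }\xi\perp W .
\end{equation}

Let
$$
\kappa=1+4\|\nabla E\|_{L^\infty},\qquad F(\tau)=\frac{e^{\kappa\tau}-1}{\kappa},
$$
so that $F'\ge1$ and $\tau\le F\le F'/\kappa$. The contact field of $F(\tau)$ is $X=FE+F'Y_\tau$, and $E(F(\tau))=F'$. By (\ref{dtau}),
$$
\nabla_\xi X=F\,\nabla_\xi E+F'P\xi\qquad\mbox{at }p .
$$
For $\xi\perp W$, (\ref{P}) and $n\ge1$ now give
\begin{equation}\label{coer}
\frac{n+3}2F'|\xi|^2-\ip{\nabla_\xi X}{\xi}
=\frac{n+1}2F'|\xi|^2-F\ip{\nabla_\xi E}{\xi}\ge\frac34|\xi|^2 .
\end{equation}
The unit vectors orthogonal to all the fields $A$ form a compact subset of $TM$. So there is $\delta\in(0,\delta_0/2)$ such that the left side of (\ref{coer}) is at least $\frac12|\xi|^2$ at every point of $\overline D\cap\{\rho\le\delta\}$, for every $\xi$ orthogonal to the $K$-orbit of that point.

We turn to the boundary. On $\Sigma_+$ we have $X=Y_\tau$ and $Y_\tau\tau=0$, so $X$ is tangent to $\Sigma_+$. On $\Sigma_-\cap Z$ we have $X=FE$ with $F>0$, so $X$ points strictly out of $D$. After decreasing $\delta$ we obtain
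\begin{equation}\label{out}
\ip X\nu\ge0\qquad\mbox{on }\partial D\cap\{\rho\le\delta\}.
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We define
$$
h=\chi(\rho/\delta)F(\tau)\quad\mbox{on }\overline D\cap U,
$$
and $h=0$ on the rest of $\overline D$. This function satisfies the assumptions of Lemma \ref{virial}.

\medskip
{\it Step 3. The virial inequality.}\quad
Let $m_0$ be symmetric with $m_0\le0$ in $D$. By Lemma \ref{sym}, $f=m=0$ on $\partial D$, and
$$
V(t):=-\int_Dmh\,d\mu=\int_Dh|m|\,d\mu\ge0 .
$$
Since $f$ is $K$-invariant, $\nabla f$ is orthogonal to the orbits. Step 2 gives
$$
q_h(f)\ge\frac12(f^2+|\nabla f|^2)-C|f||\nabla f|\qquad\mbox{in }D\cap\{\rho\le\delta\}.
$$
By (\ref{out}), the boundary integrand in (\ref{vir}) is nonnegative where $\rho\le\delta$. Where $\rho\ge\delta$, both integrands in (\ref{vir}) are bounded in absolute value by $CN^2$, with
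$$
N=\sup_{\{\rho\ge\delta\}}(|f|+|\nabla f|).
$$
By symmetry $D$ carries half of the energy, since $f$ and $\nabla f$ vanish almost everywhere on $\Sigma$. Thus (\ref{vir}) yields
\begin{equation}\label{V1}
-V'\ge\frac14\cH-C\|f\|_{L^2}\cH^{1/2}-CN^2 .
\end{equation}
By (\ref{B}) we have $|m|\le CB$ on $\{\rho\ge\delta/2\}$. The interior estimates for $f-\Delta f=m$ (see \cite{GT}) then give $N\le C(B+\|f\|_{L^2})$. With Young's inequality, (\ref{V1}) becomes
\begin{equation}\label{V2}
-V'\ge\frac3{16}\cH-C\big(B^2+\|f\|_{L^2}^2\big).
\end{equation}

\medskip
{\it Step 4. The lower order term.}\quad
We use the norms $\|f\|_{H^r}=\|(1-\Delta)^{r/2}f\|_{L^2}$. Let $w=(1-\Delta)^{-n-1}f$. Since $n+2>\frac12\dim M+1$,
$$
\|w\|_{C^1}\le C\|w\|_{H^{n+2}}=C\|f\|_{H^{-n}} .
$$
The function $w$ is symmetric, so it vanishes on $\Sigma_+$. Integrating along Reeb orbits, we get
$$
|w|\le\tau\|Ew\|_{L^\infty}\le Ch\|w\|_{C^1}\qquad\mbox{in }D\cap\{\rho\le\delta\}.
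$$
In the rest of $D$ we have $|m|\le CB$. Therefore
$$
\|f\|_{H^{-n}}^2=\int_Mmw\,d\mu=2\int_Dmw\,d\mu\le C(V+B)\|f\|_{H^{-n}} .
$$
So $\|f\|_{H^{-n}}\le C(V+B)$. By interpolation, for every $\gamma>0$,
$$
\|f\|_{L^2}^2\le\gamma\cH+C_\gamma(V+B)^2 .
$$
We insert this in (\ref{V2}) with $\gamma$ small, and arrive at
\begin{equation}\label{ode}
V'\le-\frac18\cH+C_1(V+B)^2 .
\end{equation}

Set $C_0=4\sqrt{C_1}$. Then (\ref{cond}) says that $C_1(V(0)+B)^2\le\cH/16$. By (\ref{ode}), $V'\le-\cH/16<0$ whenever $V\le V(0)$. Hence
$$
0\le V(t)\le V(0)-\frac{\cH}{16}\,t\qquad\mbox{for }0\le t<T_* .
$$
This proves (\ref{life}), and Theorem \ref{local} gives (\ref{blow}). Part (i) follows.

\medskip
{\it Step 5. The initial data.}\quad
We first describe $Z$. At $p\in Z$ the forms $d\Psi_A=-i_Ad\theta$ span a space of dimension $n$. Near $p$, the set $Z$ therefore lies in a submanifold of dimension $n+1$, cut out by $n$ of the functions $\Psi_A$ with independent differentials. On the other hand, $Z$ contains the $(n+1)$-dimensional manifold swept out by $Kp$ under the Reeb flow. The two manifolds agree near $p$. So $Z$ is a compact submanifold of codimension $n$, and $\rho$ is comparable to the distance from $Z$.

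Since $E$ is tangent to $Z$, the hypersurface $\Sigma_+$ meets $Z$ transversally. The intersection is nonempty by Step 1. Hence $\Sigma_+\cap\{\rho\le r\}$ has area comparable to $r^n$ for small $r$. In the coordinates $(p,t)\mapsto R_tp$, with $p\in\Sigma_+$ near $Z$ and $t\ge0$ small, we have $\tau=t$ and $\rho=\rho(p)$.

Fix a nonzero $\beta\in C_0^\infty((1,2))$ with $\beta\ge0$. For small $\varepsilon>0$ put
$$
b=\beta(\tau/\varepsilon)\chi(\rho/\varepsilon),\qquad m_0=b\circ\iota-b .
$$
Because $\tau$ has a positive lower bound on $\Sigma_-\cap\{\rho\le\delta\}$, the function $b$ belongs to $C_0^\infty(D)$, and we extend it by zero. Then $m_0$ is smooth and symmetric, and $m_0=-b\le0$ in $D$.

The support of $b$ has volume at most $C\varepsilon^{n+1}$. On it we have $h\le C\varepsilon$, $\rho\le2\varepsilon$ and $|\nabla b|\le C/\varepsilon$. Together with the area estimate, this gives
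$$
V(0)+B\le C\varepsilon^{n+2},\qquad \|b\|_{H^1}\le C\varepsilon^{(n-1)/2},\qquad \int_Mb^2\,d\mu\ge c\,\varepsilon^{n+1}.
$$
Since
$$
\int_Mb^2\,d\mu=-\int_Mm_0b\,d\mu\le\|f_0\|_{H^1}\|b\|_{H^1},
$$
we find $\|f_0\|_{H^1}\ge c\,\varepsilon^{(n+3)/2}$. Thus
$$
\frac{V(0)+B}{\|f_0\|_{H^1}}\le C\varepsilon^{(n+1)/2}.
$$
So (\ref{cond}) holds for small $\varepsilon$, and (\ref{life}) gives $T_*\|f_0\|_{H^1}\le C\varepsilon^{(n+1)/2}$. This proves (ii). $\square$

\section{Finite time blow up on the Heisenberg group}

On $\Hei^n$ there is an exact contact dilation, and no condition like (\ref{cond}) is needed.

\begin{thm}\label{heis}
Let $m_0\in C_0^\infty(\Hei^n)$ be a nonzero function of $x_1^2+y_1^2,\dots,x_n^2+y_n^2$ and $z$. Assume that $m_0$ is odd in $z$ and that $z\,m_0\le0$. Then the solution of (CE) blows up in the sense of (\ref{blow}) at a time
$$
T_*\le\frac{2}{(n+1)\|f_0\|_{H^1}^2}\int_{\Hei^n}|z\,m_0|\,d\mu .
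$$
\end{thm}

\noindent{\it Proof } The contact field of the function $z$ is
$$
X_z=\tfrac12(x\cdot\partial_x+y\cdot\partial_y)+z\partial_z,\qquad\mbox{and}\qquad L_{X_z}g=g+\theta^2 .
$$
We have $\ip{\nabla_\xi X}\xi=\frac12(L_Xg)(\xi,\xi)$ for any field $X$, and $\theta(\nabla f)=Ef$. Thus
\begin{equation}\label{qz}
q_z(f)=\frac{n+3}2f^2+\frac{n+2}2|\nabla f|^2-\frac12(Ef)^2\ge\frac{n+1}2(f^2+|\nabla f|^2).
\end{equation}

Take $\sigma\in C_0^\infty(\Hei^n)$ equal to $1$ near the origin. For $R\ge1$ let
$$
h_R=z\,\sigma(x/R,y/R,z/R^2).
$$
We claim that
\begin{equation}\label{limit}
\lim_{R\to\infty}\int_{\Hei^n}q_{h_R}(f)\,d\mu=\int_{\Hei^n}q_z(f)\,d\mu\qquad\mbox{for all }f\in H^1(\Hei^n).
\end{equation}
Consider the orthonormal frame
$$
e_j=\partial_{x_j}+\tfrac12y_j\partial_z,\qquad e_{n+j}=\partial_{y_j}-\tfrac12x_j\partial_z\qquad(1\le j\le n),\qquad E .
$$
In this frame
$$
X_h=hE+\sum_{j=1}^n\big((e_jh)e_{n+j}-(e_{n+j}h)e_j\big).
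$$
All brackets of the frame are multiples of $E$, and $X_h$ preserves $\ker\theta$. Hence $[X_h,e_i]$ lies in $\ker\theta$ and has components of the form $\pm e_ie_jh$. Also $[X_h,E]=-X_{Eh}$. These brackets determine $L_{X_h}g$, so the coefficients of $q_h$ are bounded in terms of $e_ie_jh$, $Eh$, $e_iEh$ and $E^2h$. By scaling, these functions are bounded uniformly in $R\ge1$ when $h=h_R$. Therefore $|q_{h_R}(f)|\le C(f^2+|\nabla f|^2)$, and (\ref{limit}) follows by dominated convergence.

On each compact time interval, $h_R=z$ on the support of $m$ once $R$ is large. Lemma \ref{virial} with $D=M$, together with (\ref{limit}) and (\ref{qz}), gives
\begin{equation}\label{mono}
\frac d{dt}\int_{\Hei^n}z\,m\,d\mu=\int_{\Hei^n}q_z(f)\,d\mu\ge\frac{n+1}2\cH .
\end{equation}

Let $K=\T^n$ rotate the planes $(x_j,y_j)$. Then $\iota(x,y,z)=(x,-y,-z)$ and $s=z$ form a reflection, and $m_0$ is symmetric. By Lemma \ref{sym}, $z\,m\le0$ for all $t<T_*$. Integrating (\ref{mono}), we obtain
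$$
0\ge-\int_{\Hei^n}|z\,m_0|\,d\mu+\frac{n+1}2\cH\,t\qquad\mbox{for }t<T_*,
$$
which is the stated bound. $\square$

\section{Liouville type theorem for stationary solutions}

The form $q_h(f)$ contains only first derivatives of $f$. Lemma \ref{virial} therefore suggests the following notion.

\begin{defin}
A function $f\in H^1(M)$ is a stationary weak solution of (CE) if $\int_Mq_h(f)\,d\mu=0$ for all $h\in C_0^\infty(M)$.
\end{defin}

The next result is the contact analogue of the theorem of Chae and Liu \cite{CL}. It assumes neither a symmetry nor a sign.

\begin{thm}
The only stationary weak solution of (CE) in $H^1(\Hei^n)$ is $f=0$.
\end{thm}

\noindent{\it Proof } Take $h=h_R$ and let $R\to\infty$. By (\ref{limit}) and (\ref{qz}),
$$
0=\int_{\Hei^n}q_z(f)\,d\mu\ge\frac{n+1}2\|f\|_{H^1}^2 .\qquad\square
$$

On a closed manifold the constants are stationary solutions, so $\int_Mq_h(f)\,d\mu$ is not coercive for any smooth $h$. This is why Section 3 uses a multiplier with a jump and treats the lower order terms separately.

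\section*{Appendix: proof of Theorem \ref{local}}

The argument is the usual one for transport equations. Let $Q=M$ if $M$ is closed. Otherwise let $Q$ be a closed coordinate ball containing a neighborhood of the support of $m_0$.

If $m$ is supported in $Q$, then $f=(1-\Delta)^{-1}m$ satisfies $\|f\|_{H^1}\le\|m\|_{L^2}$. Interior elliptic estimates give, for integers $k\ge0$,
\begin{gather}
\|X_f\|_{H^{k+1}(Q)}+\|Ef\|_{H^{k+1}(Q)}\le C_{k,Q}\|m\|_{H^k},\label{A1}\\
\sup_M|X_f|\le C\big(\|m\|_{L^\infty}+\|f\|_{L^2}\big).\label{A2}
\end{gather}
The constant in (\ref{A2}) is uniform over $M$, because $M$ is closed or homogeneous. In particular, the flow $\eta_t$ is defined on all of $M$.

Fix $k=n+2$, so that $H^k\subset C^1$. Starting from $m^0=m_0$, solve by characteristics
$$
\partial_tm^{j+1}+X_{f^j}m^{j+1}+(n+2)(Ef^j)m^{j+1}=0,\qquad m^{j+1}(0)=m_0,
$$
where $f^j=(1-\Delta)^{-1}m^j$. As long as the supports stay in $Q$, the commutator and product estimates (see \cite{Ma}) and (\ref{A1}) give
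$$
\frac d{dt}\|m^{j+1}\|_{H^k}\le C\|m^j\|_{H^k}\|m^{j+1}\|_{H^k}.
$$
By induction and (\ref{A2}), there is $T>0$ such that all iterates are supported in $Q$ and bounded by $2\|m_0\|_{H^k}$ in $H^k$ on $[0,T]$. This $T$ depends only on $Q$, on $\|m_0\|_{H^k}$, and on the distance from the support of $m_0$ to $\partial Q$.

By (\ref{A1}) with $k=0$, the differences $d^j=m^{j+1}-m^j$ satisfy
$$
\frac d{dt}\|d^j\|_{L^2}\le C\big(\|d^j\|_{L^2}+\|d^{j-1}\|_{L^2}\big).
$$
So the iterates converge in $L^2$, and by interpolation in $C^1$, to a solution. The same difference estimate gives uniqueness. For every higher $k$, the commutator and product estimates give
\begin{equation}\label{A3}
\frac d{dt}\|m\|_{H^k}\le C_{k,Q}\big(\|f\|_{C^2(Q)}+\|m\|_{C^1}\big)\|m\|_{H^k}.
\end{equation}
The corresponding linear estimates hold for the iterates, so the solution is smooth on $[0,T]$.

Suppose now that $T_*<\infty$ and that $\|m\|_{L^\infty}$ is bounded on $[0,T_*)$. By (\ref{A2}) and conservation of energy, $X_f$ is bounded. After enlarging $Q$, the supports stay in a fixed compact subset of its interior. We use the logarithmic elliptic estimate
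$$
\|f\|_{C^2(Q)}\le C_Q\big(1+\|m\|_{L^\infty}\big)\log\big(e+\|m\|_{C^1}\big),
$$
as in \cite{BKM}. It follows by interpolating between the $W^{2,p}$ estimate, whose constant is $O(p)$, and the Schauder estimate, with $p$ comparable to $\log(e+\|m\|_{C^1})$. Differentiating (CE) once and integrating along trajectories, we get
$$
\|m(t)\|_{C^1}\le\|m_0\|_{C^1}+C\int_0^t\|f\|_{C^2(Q)}\|m\|_{C^1}\,dt' .
$$
By Gronwall's lemma, $\|m\|_{C^1}$ and $\|f\|_{C^2(Q)}$ are bounded on $[0,T_*)$. By (\ref{A3}), so are all the norms $\|m\|_{H^k}$. The solution then extends beyond $T_*$, a contradiction.

This proves the first assertion in (\ref{blow}). The other two follow from it by (\ref{transport}). $\square$

\end{document}
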